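\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\D}{\,\mathrm{d}}
\DeclareMathOperator{\totalB}{totalB}
\DeclareMathOperator{\totalD}{totalD}
\DeclareMathOperator{\bfsScore}{bfsScore}
\DeclareMathOperator{\dfsScore}{dfsScore}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}[section]

\title{BFS versus DFS for fixed-level targets in general random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov, Minchev and Zhuang proved that, in a random ordered tree,
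breadth-first search (BFS) finds a random target at level $\ell$ faster than
depth-first search (DFS) exactly when $\ell$ is below a threshold, asymptotic
to $\lambda\sqrt n$ with $\lambda\approx0.789$. We show that a unique threshold
exists, at every size, for uniform trees with any prescribed degrees and for all
simply generated trees with log-concave weights. For a critical Galton--Watson
tree of finite variance $\sigma^2$, it exists at all large sizes and is
asymptotic to $\lambda\sqrt{2n}/\sigma$. An analogous result holds in every
stable domain of attraction of index $\alpha\in(1,2]$. Finite variance is the
optimal moment condition: under any weaker one, the faster algorithm can change
an unbounded number of times as $\ell$ grows. Finally, we give sharp asymptotic
bounds on the threshold for prescribed degrees.
\end{abstract}
\maketitle

\section{Introduction}
Choosing between breadth-first and depth-first search is among the simplest
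algorithm selection problems. Shallow targets favor BFS and deep targets favor
DFS, so one hopes that a single level separates the two regimes. Dimitrov,
Minchev and Zhuang \cite[Theorem 1.2]{DMZ} proved this for uniform ordered
trees of size $n$. Their threshold is asymptotic to $\lambda\sqrt n$, where
$\lambda\approx0.789004$ is the positive root of
\begin{equation}\label{eq:lambda}
xe^{-x^2}=2\int_x^{2x}e^{-t^2}\D t .
\end{equation}
Their proof uses binomial formulas particular to ordered trees, and they ask
whether a unique threshold exists for binary trees \cite[Question 8.1]{DMZ}.

In this paper, we determine how far the phenomenon extends. For any random tree
that is uniform given its degrees, we express the difference between the two
complexities through one sequence of moments of the degrees. Log-concavity of
this sequence forces a unique threshold, and it holds for all prescribed
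degrees. Averaging over the degrees can destroy uniqueness. For large critical
Galton--Watson trees, we find the weakest moment condition that prevents this.

\subsection{Problem formulation and main results}
All trees are rooted and ordered, and $n$ denotes the number of \emph{nodes}
(in \cite{DMZ} it is the number of edges). The \emph{degree} of a node is its
number of children. A \emph{degree sequence} is a list
$\dd=(d_1\ge\dots\ge d_n)$ of nonnegative integers with sum $n-1$. Let $T_\dd$
be uniform among the trees whose sorted degrees are $\dd$.

Given weights $w_j\ge0$, the \emph{simply generated tree} with $n$ nodes takes
each value with probability proportional to $\prod_vw_{\deg v}$. We consider
only those $n$ for which the total weight is positive. If $w_j=\P(\xi=j)$, this
is the conditioned \emph{Galton--Watson tree} with offspring variable $\xi$. We
call $\xi$ \emph{critical} if $\E\xi=1$ and $\P(\xi=0)>0$. All these random
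trees are \emph{degree-uniform}: trees with the same degree sequence have the
same probability.

As in \cite{DMZ}, $\bfsScore(v)$ and $\dfsScore(v)$ count the nodes that the
two algorithms visit before $v$, starting at the root and taking children from
left to right. Write $\lev(T,\ell)$ for the set of nodes at distance $\ell$
from the root, and put
\[
\totalB(\ell)=\E\sum_{v\in\lev(T,\ell)}\bfsScore(v),\qquad
\totalD(\ell)=\E\sum_{v\in\lev(T,\ell)}\dfsScore(v).
\]
The average time complexities are these quantities divided by
$N(\ell)=\E|\lev(T,\ell)|$.

Let $L$ be the largest height of a possible value of $T$ that has a node of
degree at least two, with $L=0$ if there is none. The algorithms tie trivially
at level $0$, and at levels above $L$, which only a path can reach.

\begin{definition}
The random tree $T$ has a \emph{threshold} $\Lambda\in\{0,\dots,L\}$ if
$\totalB(\ell)-\totalD(\ell)$ is negative for $1\le\ell<\Lambda$, nonpositive
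for $\ell=\Lambda$, and positive for $\Lambda<\ell\le L$.
\end{definition}

This is an exact requirement at every level. We call a nonnegative sequence
$(a_j)$ \emph{log-concave} if its support is an interval and
$a_j^2\ge a_{j-1}a_{j+1}$.

\begin{theorem}\label{th:every}
The following random trees have a threshold, for every $n$:
\begin{enumerate}
\item[(a)] $T_\dd$, for every degree sequence $\dd$;
\item[(b)] the simply generated tree, if for some integer $r\ge1$ the weights
vanish outside the multiples of $r$ and $(w_{rj})_{j\ge0}$ is log-concave.
\end{enumerate}
\end{theorem}

Part (b) covers ordered, binary, $m$-ary, strict $m$-ary, Motzkin and labeled
trees, the last with $w_j=1/j!$. For large $n$, log-concavity is not needed.
Let $\varphi(t)=\E t^\xi$. A critical $\xi$ is in the \emph{stable domain of
attraction} of index $\alpha\in(1,2]$ when $F(s)=\varphi(1-s)-1+s$ is regularly
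varying at $0$ with index $\alpha$. For large $n$, define $B_n$ by
$nF(1/B_n)=1$. For $0<\beta<1$, let $\omega_\beta$ be the \emph{Mittag-Leffler
density}, that is, the density of $Z_\beta^{-\beta}$, where
$\E e^{-sZ_\beta}=e^{-s^\beta}$.

\begin{theorem}\label{th:GW}
Let $\xi$ be critical and in the stable domain of attraction of index
$\alpha\in(1,2]$. For all large $n$, the conditioned Galton--Watson tree has a
threshold $\Lambda_n$, and $\Lambda_n\sim\lambda_\alpha n/B_n$, where
$\lambda_\alpha$ is the unique positive root of
\[
x\,\omega_{1-1/\alpha}(\alpha x)=2\int_x^{2x}\omega_{1-1/\alpha}(\alpha t)\D t.
\]
In particular, for every critical $\xi$ of finite variance $\sigma^2$, a
threshold exists for all large $n$, and
\[
\Lambda_n\sim\frac{\lambda\sqrt{2n}}{\sigma}.
\]
\end{theorem}

Ordered trees have $\sigma^2=2$. It is tempting to conjecture that a threshold
exists for every critical $\xi$. This is false, and the second moment is the
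exact boundary among moment conditions.

\begin{theorem}\label{th:sharp}
Let $g:\{0,1,\dots\}\to[0,\infty)$ satisfy $g(j)=o(j^2)$. There is a critical
$\xi$ with $\E g(\xi)<\infty$ for which the number of sign changes of
$\ell\mapsto\totalB(\ell)-\totalD(\ell)$, ignoring zeros, is unbounded in $n$.
\end{theorem}

Our last theorem locates the threshold $\Lambda_\dd$ of $T_\dd$. Put
$\sigma_\dd^2=\sum_id_i(d_i-1)$, and let $\lambda_*\approx1.5936$ be the
positive root of $x=2(1-e^{-x})$. Note that $\sqrt2\lambda\approx1.1158$.

\begin{theorem}\label{th:degrees}
Along any degree sequences with $\sigma_\dd\to\infty$ and $\sigma_\dd=o(n)$,
\[
\sqrt2\lambda-o(1)\le\frac{\sigma_\dd\Lambda_\dd}{n}\le\lambda_*+o(1).
\]
The middle term tends to $\sqrt2\lambda$ if and only if $d_1=o(\sigma_\dd)$,
and it tends to $\lambda_*$ if $d_1\sim\sigma_\dd$.
\end{theorem}

\subsection{Related works}
The closest work is \cite{DMZ}. Besides the threshold for ordered trees, it
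studies BFS alone in Galton--Watson trees of finite variance, at levels of
order $\sqrt n$. Everitt and Hutter \cite{EH} compare the two algorithms in
complete trees, under a different model for the targets.

Several of our tools have earlier sources. Decomposing a simply generated tree
along the path to a marked node goes back to Meir and Moon \cite{MM}; see
Devroye and Janson \cite{DJ} for pairs of nodes. Left--right symmetry is
applied to truncated DFS in \cite{DMZ}. Size-biased degrees along the path to a
random node are used in \cite{ABHK}. The randomization in
Section~\ref{sec:degrees} is a binomial version of the Poisson embedding of
Camarri and Pitman \cite{CP}, and the infinite product there appears in their
limit laws. The covariance inequality in Section~\ref{sec:compare} is a case of
the negative association of log-concave variables conditioned on their sum
\cite{JP}. Finally, we use a theorem of Ferreira and Simon
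\cite[Theorem B]{FS}: the density $\omega_\beta$ is log-concave if and only if
$\beta\le0.771667\ldots$. We need it only for $\beta\le1/2$.

\subsection{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:exact} gives exact formulas for $\totalB$ and $\totalD$.
\item Section~\ref{sec:compare} proves Theorem~\ref{th:every}, and finds the
constant term of the threshold in the classical families.
\item Sections~\ref{sec:GW}, \ref{sec:degrees} and \ref{sec:sharp} prove
Theorems~\ref{th:GW}, \ref{th:degrees} and \ref{th:sharp}, respectively.
\item Section~\ref{sec:q} lists some cases that remain open.
\end{itemize}

\section{Exact formulas for the average time complexities}\label{sec:exact}
Let $T$ be degree-uniform, and let $D_1,\dots,D_n$ be its degrees in uniformly
random order. By the cycle lemma, the number of trees with degree sequence
$\dd$ is $1/n$ times the number of distinct orderings of $\dd$. Thus, for a
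simply generated tree, the law of $(D_i)$ is proportional to $\prod_iw_{D_i}$
on the sequences with sum $n-1$. Define
\[
Y_k=(D_1-1)D_1D_2\cdots D_k,\qquad c_k=\E Y_k\qquad(1\le k\le n),
\]
and $c_k=0$ for $k>n$. The largest height of a tree with given degrees is the
number of nonzero degrees, so $c_k>0$ exactly when $k\le L$. Let $c(x)$,
$x\ge1$, be the linear interpolation of $(c_k)$. For a function $f$ with
$f(x)>0$, write
\[
R_f(x)=2\int_1^2\frac{f(xu)}{f(x)}\D u .
\]

\begin{theorem}\label{th:exact}
For every degree-uniform tree and every $\ell\ge1$,
\[
\totalD(\ell)=\ell N(\ell)+\frac n2\ell c_\ell,\qquad
\totalB(\ell)=\ell N(\ell)+n\ell c_\ell-n\int_\ell^{2\ell}c(x)\D x .
\]
Consequently, for $1\le\ell\le L$,
\begin{equation}\label{eq:diff}
\totalB(\ell)-\totalD(\ell)=\frac n2\ell c_\ell\bigl(1-R_c(\ell)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By averaging, we may assume that $T=T_\dd$. Call two nodes \emph{unrelated} if
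neither lies on the path from the root to the other. Fix $0\le j<\ell$ and
$i\ge0$. Consider the unrelated pairs $(v,u)$ such that $v$ is at level $\ell$,
the last common ancestor is at level $j$, and $u$ is at level at least $j+1+i$.
We claim that their expected number is $nc_{\ell+i}$.

Treat the weights as indeterminates and put $\phi(t)=\sum_mw_mt^m$. The
generating function of trees satisfies $y=z\phi(y)$. A node with one
distinguished child, together with the subtrees of its other children,
contributes $A=z\phi'(y)$. With an ordered pair of distinguished children, it
contributes $z\phi''(y)$. A tree with a marked pair as above has one node of
the second kind. It has $\ell-1$ nodes of the first kind among the ancestors of
$v$, at least $i$ further ones among the ancestors of $u$, and arbitrary
subtrees rooted at $v$ and $u$. With $k=\ell+i$, its generating function is
therefore
\[
\frac{z\phi''(y)\,y^2A^{k-1}}{1-A}.
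\]
If $k>n$, the coefficient of $z^n$ is zero. Otherwise, use $z=y/\phi(y)$ and
Lagrange inversion in the form $[z^n]H(y)/(1-A)=[t^n]H(t)\phi(t)^n$. The
coefficient equals
\[
[t^{n-1}]\,t^2\phi''(t)\,(t\phi'(t))^{k-1}\phi(t)^{n-k}
=\sum_{e_1+\dots+e_n=n-1}(e_1-1)e_1\cdots e_k\prod_{m=1}^nw_{e_m}.
\]
Extracting the coefficient of $\prod_mw_{d_m}$ and dividing by the number of
trees proves the claim.

Both algorithms visit the $\ell$ ancestors of $v$ before $v$, and its
descendants after $v$. Reflection preserves degrees and levels. Hence, among
unrelated pairs with prescribed levels, $u$ is to the left of $v$ in half of
the cases. DFS visits $u$ first exactly in these cases. Taking $i=0$ and
summing over $j$ gives $n\ell c_\ell$ unrelated pairs in expectation, which
proves the formula for $\totalD$.

BFS visits $u$ after $v$ when $u$ is deeper, and in half of the cases when the
levels agree. The expected numbers of unrelated pairs with $u$ at level at
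least $\ell$, and at least $\ell+1$, are $n\sum_{k=\ell}^{2\ell-1}c_k$ and
$n\sum_{k=\ell}^{2\ell-1}c_{k+1}$. Their average is $n\int_\ell^{2\ell}c$, and
subtracting it from $\ell N(\ell)+n\ell c_\ell$ gives $\totalB$.
\end{proof}

We also record a formula for the increments. Let $V_k=\sum_{i\le k}(D_i-1)$.
By exchangeability, $\E[D_{k+1}\mid D_1,\dots,D_k]=1-(V_k+1)/(n-k)$. Since
$V_k\ge1$ whenever $Y_k>0$,
\begin{equation}\label{eq:incr}
(n-k)(c_k-c_{k+1})=\E[Y_k(V_k+1)]\ge2c_k\qquad(1\le k<n).
\end{equation}
In particular, $c_k$ decreases strictly until it vanishes.

\section{Comparing BFS and DFS at every size}\label{sec:compare}
\begin{lemma}\label{lem:R}
\textup{(a)} If $(c_k)$ is log-concave, then $R_c(1)>\dots>R_c(L)$, and $T$ has
a threshold.

\textup{(b)} Let $f$ be positive and continuously differentiable on
$[0,\infty)$, with $h=-f'/f$ positive and nondecreasing on $(0,\infty)$. Then
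$R_f'<0$ on $(0,\infty)$, and $R_f(x)=1$ has a unique root $\lambda(f)>0$.
\end{lemma}

\begin{proof}
(a) The number $R_c(\ell)$ is the average of
$b_i(\ell)=(c_{\ell+i}+c_{\ell+i+1})/c_\ell$ over $0\le i<\ell$. For $\ell<L$,
log-concavity gives $b_i(\ell+1)\le b_i(\ell)$. Also,
$b_0(\ell)>b_1(\ell)\ge b_2(\ell)\ge\cdots$ by \eqref{eq:incr}. Hence
\[
R_c(\ell+1)\le\frac1{\ell+1}\sum_{i=0}^{\ell}b_i(\ell)<R_c(\ell),
\]
and \eqref{eq:diff} gives the threshold.

(b) We have $R_f(0)=2$ and $R_f(x)\le2/(xh(x))\to0$ as $x\to\infty$. For $x>0$,
\[
R_f'(x)=-2\int_1^2\bigl(uh(xu)-h(x)\bigr)\frac{f(xu)}{f(x)}\D u<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:every}]
We may assume $L\ge1$, and it suffices to show that $(c_k)$ is log-concave.

(a) We have
\[
n\sum_{k=0}^{n-1}\binom{n-1}{k}c_{k+1}x^k
=\prod_{i=1}^n(1+d_ix)\sum_{j=1}^n\frac{d_j(d_j-1)}{1+d_jx}.
\]
If $x$ has positive imaginary part, every nonzero term of the last sum has
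negative imaginary part. So this real polynomial has only real roots. Newton's
inequalities, which hold for real-rooted polynomials of degree at most $n-1$,
give $c_{k+1}^2\ge c_kc_{k+2}$.

(b) Let $1\le k\le L$, so that $k\le n-2$, and weight the law of $(D_i)$ by
$Y_k/c_k$. Under the new law, the covariance of $D_{k+1}$ and $D_{k+2}$ is
$c_{k+2}/c_k-(c_{k+1}/c_k)^2$. The probability that this pair equals $(rx,ry)$
has the form $P(x,y)=w_{rx}w_{ry}\rho(x+y)$. Here, up to normalization,
$\rho(t)$ is the term of index $(n-1)/r-t$ in the convolution of
$(rj(rj-1)w_{rj})_j$, of $k-1$ copies of $(rjw_{rj})_j$, and of $n-k-2$ copies
of $(w_{rj})_j$. Products and convolutions preserve log-concavity, so $\rho$ is
log-concave. Thus $\rho(x+y)\rho(x'+y')\le\rho(x+y')\rho(x'+y)$ for $x<x'$ and
$y<y'$. The covariance therefore equals
\[
r^2\sum_{x<x',\,y<y'}(x'-x)(y'-y)\bigl(P(x,y)P(x',y')-P(x,y')P(x',y)\bigr)\le0.
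\qedhere
\]
\end{proof}

\subsection{The constant term in the classical families}
\begin{corollary}\label{cor:classical}
Consider ordered, labeled or $m$-ary trees, and let $\sigma^2$ be $2$, $1$ or
$1-1/m$, respectively. Put
$P(x)=(2/\sigma^2+1)x+\frac23(2/\sigma^2-1)x^3$. Then
\[
\Lambda_n=\left\lfloor\frac{\lambda\sqrt{2n}}\sigma+\kappa+O(n^{-1/2})\right\rfloor,
\qquad
\kappa=-\frac{\int_1^2(P(\lambda u)-P(\lambda))e^{-\lambda^2u^2}\D u}
{2\lambda\int_1^2(u^2-1)e^{-\lambda^2u^2}\D u}.
\]
\end{corollary}

\begin{proof}
With $\eta=1-\sigma^2$, these families are generated by
$\phi(t)=(1+\eta t)^{1/\eta}$, read as $e^t$ if $\eta=0$. Hence
\[
c_k=\frac{[t^{n-k-2}]\phi''(\phi')^{k-1}\phi^{n-k}}{[t^{n-1}]\phi^n}
=\sigma^2\prod_{i=0}^k\frac{n-1-i}{n-\eta i}.
\]
For $k=O(\sqrt n)$, this gives
\[
-\log\frac{c_k}{\sigma^2}=\frac{\sigma^2k^2}{2n}+\frac{(2+\sigma^2)k}{2n}
+\frac{(1-\eta^2)k^3}{6n^2}+O(1/n).
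\]
Let $\varepsilon=\sigma/\sqrt{2n}$. Linear interpolation costs
$O(\varepsilon^2)$, so locally uniformly in $x>0$,
\[
R_c(x/\varepsilon)=2\int_1^2e^{-x^2(u^2-1)}
\bigl(1-\varepsilon(P(xu)-P(x))\bigr)\D u+O(\varepsilon^2).
\]
The leading term equals $1$ at $x=\lambda$ and has negative derivative there.
So $R_c(x/\varepsilon)-1$ changes sign near $\lambda$, and all its zeros near
$\lambda$ are $\lambda+\kappa\varepsilon+O(\varepsilon^2)$. Now apply
\eqref{eq:diff} and Theorem~\ref{th:every}(b).
\end{proof}

Numerically, $\kappa$ is about $-0.39$, $-1.00$ and $-2.20$ for ordered,
labeled and binary trees. The average level in these families is asymptotic to
$\sqrt{\pi n/2}/\sigma$ (see \cite[Proposition VII.3]{FlS}). The ratio of the
threshold to the average level thus tends to $2\lambda/\sqrt\pi\approx0.890$ in
all of them. Together with Theorem~\ref{th:every}(b), this answers both parts
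of \cite[Question 8.1]{DMZ}.

\section{The threshold for Galton--Watson trees}\label{sec:GW}
Assume the hypotheses of Theorem~\ref{th:GW}. Write $p_j=\P(\xi=j)$ and
$B=B_n$, and let $r$ be the greatest common divisor of the support of $\xi$.
Thus $n\equiv1\pmod r$. Throughout the section, $n$ is large, and
$C,\delta>0$ are constants that depend only on $\xi$ and may change from line
to line.

We first collect some standard estimates; see \cite{BGT} for regular variation
and for Gnedenko's theorem. The sequence $B_n$ is regularly varying with index
$1/\alpha$, so $B\to\infty$ and $B=o(n)$. Two applications of the monotone
density theorem to $F$ give, for fixed $s>0$,
\begin{equation}\label{eq:rv}
1-\varphi'(e^{-s/B})\sim\alpha s^{\alpha-1}\frac Bn,\qquad
\varphi''(e^{-s/B})\sim\alpha(\alpha-1)s^{\alpha-2}\frac{B^2}n .
\end{equation}
Karamata's Tauberian theorem then yields
\begin{equation}\label{eq:trunc}
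\sum_{j\le B}j(j-1)p_j\ge\delta B^2/n .
\end{equation}

Let $W_m$ be a sum of $m$ independent copies of $\xi-1$. The definition of $B$
gives $\E e^{-sW_n/B}\to e^{s^\alpha}$ for $s\ge0$. So $W_n/B$ converges to a
stable law, whose density $q$ is positive, bounded and uniformly continuous on
$\mathbb R$. Gnedenko's local limit theorem states that
\begin{equation}\label{eq:llt}
\sup_{u\equiv-m\ (\mathrm{mod}\ r)}
\left|\frac{B_m}r\P(W_m=u)-q(u/B_m)\right|\longrightarrow0 .
\end{equation}
It follows that, for $n/20\le m\le n$,
\begin{align}
\P(W_m=-u)&\ge\delta/B
&&(0\le u\le2B,\ u\equiv m\ (\mathrm{mod}\ r)),\label{eq:low}\\
\P(W_m=-u)&\le Ce^{-u/B}/B&&(u\ge0).\label{eq:up}
\end{align}
For \eqref{eq:up}, split the walk into two halves. One half has sum at most
$-u/2$, which has probability at most $e^{-u/B}\E e^{-2W_n/B}\le Ce^{-u/B}$.
The other half takes any given value with probability at most $C/B$.

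\subsection{Levels of order at most $n/B$}
To exclude repeated crossings near the threshold, we need convergence of the
increments of $c$ as well as of $c$. Put $\gamma_n(x)=(n/B^2)\,c(xn/B)$ for
$x\ge B/n$, and let $\gamma_n'$ denote its right derivative.

\begin{lemma}\label{lem:bulk}
There is a positive, continuously differentiable function $M$ on $[0,\infty)$
such that $\gamma_n\to M$ and $\gamma_n'\to M'$ uniformly on $[B/n,K]$, for
every fixed $K$. On $(0,\infty)$, we have $M'<0$, and $M(x)$ is a constant
multiple of $\omega_{1-1/\alpha}(\alpha x)$.
\end{lemma}

\begin{proof}
Let $U_k$ have probability generating function $\varphi'(t)^k$. For any
function $f$, exchangeability gives
\begin{equation}\label{eq:spine}
k\,\E[Y_kf(V_k)]=\E[D_1\cdots D_kV_kf(V_k)]
=\sum_uuf(u)\P(U_k=u)\frac{\P(W_{n-k}=-1-u)}{\P(W_n=-1)}.
\end{equation}
Take any $k=k_n\ge1$ with $kB/n\to x\in[0,\infty)$. Let $\nu^{(n)}$ be the
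measure with mass $nu\P(U_k=u)/(kB^2)$ at each point $u/B$. By \eqref{eq:rv},
its Laplace transform at $s>0$ is
\[
\frac n{B^2}e^{-s/B}\varphi''(e^{-s/B})\varphi'(e^{-s/B})^{k-1}
\longrightarrow\alpha(\alpha-1)s^{\alpha-2}e^{-\alpha xs^{\alpha-1}}.
\]
By the continuity theorem, the limit is the Laplace transform of a nonzero
measure $\nu_x$ on $[0,\infty)$, and the finite measures
$e^{-y/2}\nu^{(n)}(\mathrm dy)$ converge weakly to $e^{-y/2}\nu_x(\mathrm dy)$.

On the support of $\nu^{(n)}$, write $y=u/B$ and note that
$-1-u\equiv-(n-k)\pmod r$. Since $k=o(n)$, the quotient in \eqref{eq:spine}
converges uniformly to $q(-y)/q(0)$ by \eqref{eq:llt}. It is at most $Ce^{-y}$
by \eqref{eq:low} and \eqref{eq:up}. Taking $f(u)=1$ and $f(u)=u+1$, and using
\eqref{eq:incr}, we obtain
\begin{align*}
\frac n{B^2}c_k&\longrightarrow M(x):=\int\frac{q(-y)}{q(0)}\,\nu_x(\mathrm dy)>0,\\
\frac{n^2}{B^3}(c_k-c_{k+1})&\longrightarrow
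M_1(x):=\int\frac{yq(-y)}{q(0)}\,\nu_x(\mathrm dy).
\end{align*}
These limits hold for every such sequence $k_n$. Hence $M$ and $M_1$ are
continuous, and the convergence is uniform for bounded $kB/n$. Integrating
$\gamma_n'$ shows that $M'=-M_1$.

Now let $x>0$, and let $S>0$ satisfy $\E e^{-sS}=e^{-\alpha xs^{\alpha-1}}$.
Comparing transforms gives $\nu_x(\mathrm dy)=x^{-1}y\,\P(S\in\mathrm dy)$.
Thus $M_1(x)>0$ and $xq(0)M(x)=\E[Sq(-S)]$.

Let $\tau_y$ be the hitting time of $-y$ by the stable L\'evy process with
density $q$ at time $1$, taken independent of $S$. This process has no negative
jumps. So $\E e^{-s\tau_y}=e^{-ys^{1/\alpha}}$, and by Kendall's identity
$\tau_y$ has density $t\mapsto yt^{-1-1/\alpha}q(-yt^{-1/\alpha})$; see
\cite[Chapter VII]{Ber}. The function $yq(-y)$ is bounded for $y\ge0$, by
\eqref{eq:llt} and \eqref{eq:up}. Hence $\tau_S$ has a continuous density on
$(0,\infty)$, with value $\E[Sq(-S)]$ at $1$. On the other hand,
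$\E e^{-s\tau_S}=e^{-\alpha xs^\beta}$ with $\beta=1-1/\alpha$. So $\tau_S$ has
the law of $(\alpha x)^{1/\beta}Z_\beta$, whose density at $1$ is
$\beta\alpha x\,\omega_\beta(\alpha x)$. Therefore
$M(x)=\alpha\beta\,\omega_\beta(\alpha x)/q(0)$.
\end{proof}

\subsection{All deeper levels}
The scaling limit gives no information about levels that the tree rarely
reaches. For these, we compare nearby terms of $(c_k)$ directly.

\begin{lemma}\label{lem:tail}
There is a constant $K$ such that, for large $n$, we have $R_c(\ell)\le4/9$
whenever $Kn/B\le\ell\le L$.
\end{lemma}

\begin{proof}
Suppose that $n/B\le k\le0.9n$. By \eqref{eq:incr} and exchangeability,
\begin{align}
n(c_k-c_{k+1})&\ge B\,\E[Y_k;\,V_k>B],\label{eq:t1}\\
n(c_{k+1}-c_{k+2})&\ge\E\Bigl[Y_{k+1}\sum_{i=2}^{k+1}(D_i-1)\Bigr]
=k\,\E[Y_kD_{k+1}(D_{k+1}-1)].\label{eq:t2}
\end{align}
Condition on values of $D_1,\dots,D_k$ with $Y_k>0$ and $V_k=u\le B$. For
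$j\le B$, the conditional probability that $D_{k+1}=j$ is
\[
p_j\frac{\P(W_{n-k-1}=-u-j)}{\P(W_{n-k}=-1-u)}\ge\delta p_j,
\]
by \eqref{eq:low} and \eqref{eq:up}; the required congruence holds whenever
$p_j>0$. By \eqref{eq:trunc} and $k\ge n/B$, the right side of \eqref{eq:t2} is
therefore at least $\delta B\,\E[Y_k;\,V_k\le B]$. Adding \eqref{eq:t1} gives a
constant $\delta_0>0$ such that
\[
c_{k+2}\le(1-\delta_0B/n)c_k\qquad(n/B\le k\le0.9n).
\]
For $k>0.9n$, \eqref{eq:incr} gives $c_{k+2}\le c_{k+1}\le(1-20/n)c_k$.

Take $K\ge\max(1,9/\delta_0)$, and let $\ell\ge Kn/B$ and $\ell\le k\le2\ell$.
If $k>0.9n$, then $20/n>9/\ell$. So in both cases
$c_{k+2}\le(1-9/\ell)c_k$. As $\ell>9$ for large $n$,
\[
R_c(\ell)\le\frac2\ell\sum_{i=0}^{\ell-1}\frac{c_{\ell+i}}{c_\ell}
\le\frac4\ell\sum_{i\ge0}(1-9/\ell)^i=\frac49.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GW}]
Since $1-1/\alpha\le1/2$, the Ferreira--Simon theorem shows that $M$ is
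log-concave. So Lemma~\ref{lem:R}(b) applies, and $\lambda_\alpha=\lambda(M)$.
Choose $K>\lambda_\alpha$ as in Lemma~\ref{lem:tail}.

We have $R_c(xn/B)=R_{\gamma_n}(x)$. By Lemma~\ref{lem:bulk},
$R_{\gamma_n}\to R_M$ uniformly on $[B/n,K]$, and the right derivatives
converge uniformly on $[\lambda_\alpha/2,K]$. Thus, for large $n$, the function
$R_{\gamma_n}$ exceeds $1$ on $[B/n,\lambda_\alpha/2]$, decreases strictly on
$[\lambda_\alpha/2,K]$, and crosses $1$ at $\lambda_\alpha+o(1)$.
Lemma~\ref{lem:tail} covers all remaining levels. By \eqref{eq:diff}, a
threshold exists and is asymptotic to $\lambda_\alpha n/B$.

If $\Var\xi=\sigma^2<\infty$, then $F(s)\sim\sigma^2s^2/2$. Hence $\alpha=2$
and $n/B\sim\sqrt{2n}/\sigma$. Finally,
$\omega_{1/2}(2x)=e^{-x^2}/\sqrt\pi$, so $\lambda_2=\lambda$ by
\eqref{eq:lambda}.
\end{proof}

\section{The threshold for prescribed degrees}\label{sec:degrees}
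\begin{lemma}\label{lem:G}
Suppose that $a=a_n\to\infty$, $a=o(n)$, $\sigma_\dd/a\to S\in(0,\infty)$, and
$d_i/a\to\theta_i$ for each $i\ge1$. Put
$\theta_0^2=S^2-\sum_{i\ge1}\theta_i^2\ge0$ and
\[
v(x)=\theta_0^2+\sum_{i\ge1}\frac{\theta_i^2}{1+\theta_ix},\qquad
G(x)=v(x)\,e^{-\theta_0^2x^2/2}\prod_{i\ge1}(1+\theta_ix)e^{-\theta_ix}.
\]
Then, for $T_\dd$, we have $(n/a^2)\,c(xn/a)\to G(x)$ locally uniformly in
$x>0$. Moreover, $a\Lambda_\dd/n\to\lambda(G)$.
\end{lemma}

\begin{proof}
Fix $x>0$, let $X$ be binomial with parameters $n-1$ and $x/a$, and put
$\eta_i=(d_i-1)/a$. Expanding the product shows that
\[
n\,\E c_{X+1}
=n\,\E\Bigl[D_1(D_1-1)\prod_{i=2}^n\Bigl(1-\frac xa+\frac xaD_i\Bigr)\Bigr]
=\prod_{i=1}^n(1+x\eta_i)\sum_{j=1}^n\frac{d_j(d_j-1)}{1+x\eta_j}.
\]
Here $\sum_i\eta_i=-1/a\to0$ and $\sum_i\eta_i^2=(\sigma_\dd^2+1)/a^2\to S^2$.
Also, $\limsup_n\max_{i>m}|\eta_i|\le\theta_{m+1}$, which tends to $0$ as
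$m\to\infty$. Pass to the limit termwise for $i\le m$. For $i>m$, use
$\log(1+u)-u=-\frac12u^2(1+O(|u|))$ and $(1+u)^{-1}=1+O(|u|)$. Letting
$m\to\infty$ gives $(n/a^2)\E c_{X+1}\to G(x)$.

The sequence $(n/a^2)c_k$ is nonincreasing and bounded by $\sigma_\dd^2/a^2$.
Since $n/a\to\infty$, we have $aX/n\to x$ in probability. Applying the last
limit at $x\pm\varepsilon$ therefore places all limit points of
$(n/a^2)c(xn/a)$ in $[G(x+\varepsilon),G(x-\varepsilon)]$. Continuity of $G$
gives convergence, and monotonicity makes it locally uniform.

The function $G$ is log-concave, as a scaling limit of log-concave sequences.
Its logarithmic derivative satisfies
\begin{equation}\label{eq:h}
h(x):=-G'(x)/G(x)=xv(x)-v'(x)/v(x)>0\qquad(x>0).
\end{equation}
The last assertion now follows from both parts of Lemma~\ref{lem:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:degrees}]
Take $a=\sigma_\dd$. Every subsequence has a further subsequence to which
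Lemma~\ref{lem:G} applies with $S=1$. If $\theta_1=0$, then $G(x)=e^{-x^2/2}$
and $\lambda(G)=\sqrt2\lambda$. If $\theta_1=1$, then $G(x)=e^{-x}$ and
$\lambda(G)=\lambda_*$. It remains to prove that
$\sqrt2\lambda<\lambda(G)\le\lambda_*$ when $\theta_1>0$. We have
\[
R_G(x)=2\int_1^2\exp\Bigl(-\int_x^{xu}h(t)\D t\Bigr)\D u,
\]
and $\sqrt2\lambda>1$, $\lambda_*>3/2$. By comparison with the two cases
above, it suffices to show that
\begin{equation}\label{eq:hb}
h(x)<x\quad(x>1),\qquad h(x)\ge1\quad(x\ge3/2).
\end{equation}

Let $\Theta$ have law
$\theta_0^2\delta_0+\sum_{i\ge1}\theta_i^2\delta_{\theta_i}$, and put
$Y=1/(1+\Theta x)$. Then $v=\E Y<1$ and
$-v'=\E[\Theta Y^2]=(v-\E Y^2)/x\le v(1-v)/x$. By \eqref{eq:h},
$h\le xv+(1-v)/x<x$ for $x>1$.

For the second bound, let $x\ge3/2$. From $Y=Y^2(1+\Theta x)$, we get
\[
v(h-1)=(x-1)\E[Y^2(1-\Theta)]-x\Var Y .
\]
Write $\tau=\theta_1$, $b=\tau^2/(1+\tau x)^2\le(1+x)^{-2}$ and
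$Q=\E[Y^2(1-\Theta);\,\Theta<\tau]$. Since $0\le\Theta\le\tau\le1$, we have
$(\tau-\Theta)^2\le\tau^2(1-\Theta)$, and so
\[
\Var Y\le\E\Bigl[\Bigl(Y-\frac1{1+\tau x}\Bigr)^2\Bigr]
=\frac{x^2\,\E[Y^2(\tau-\Theta)^2]}{(1+\tau x)^2}\le x^2bQ .
\]
Moreover, $\P(\Theta=\tau)\ge\tau^2$. This gives $Q\le1-\tau^2\le2(1-\tau)$ and
$\E[Y^2(1-\Theta)]\ge Q+b(1-\tau)\ge Q(1+b/2)$. Therefore
\[
v(h-1)\ge bQ\Bigl((x-1)\bigl((1+x)^2+\tfrac12\bigr)-x^3\Bigr)
=bQ\,(x-\tfrac32)(x+1)\ge0,
\]
which proves \eqref{eq:hb}.
\end{proof}

\section{Galton--Watson trees without a threshold}\label{sec:sharp}
A node of very large degree shortens the scale on which $c_k$ decays. We use
such nodes to mix several scales at one size $n$, and then apply Baire's
theorem to obtain a single offspring law.

\begin{lemma}\label{lem:f}
For every $I\ge0$, there are a function $f(y)=1+\sum_{i=1}^IA_ie^{-a_iy}$, with
$A_i>0$ and distinct $a_i>0$, and points $0<y_0<\dots<y_{2I}$ such that
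$(-1)^t(R_f(y_t)-1)>0$ for all $t$.
\end{lemma}

\begin{proof}
For $I=0$, we have $R_f=2$. Given $f$, put
$\tilde f(y)=f(y)+100f(0)e^{-ay}$. As $a\to\infty$, we have
$R_{\tilde f}(y_t)\to R_f(y_t)$, while
\[
R_{\tilde f}(3/a)\longrightarrow
\frac{2+\frac{200}3(e^{-3}-e^{-6})}{1+100e^{-3}}<1 .
\]
Fix a large $a$. Since $R_{\tilde f}(0)=2$, we may add to the list the point
$3/a$ and a point sufficiently close to $0$.
\end{proof}

Let $\mathcal X$ be the set of probability sequences $p$ with mean $1$ and
finite norm $\|p\|=\sum_j(1+j+g(j))|p_j|$. It is closed in a weighted $\ell^1$
space, and hence complete. For $I\ge1$, let $\mathcal O_I$ consist of those
$p\in\mathcal X$ for which, at some size $n$ of positive probability,
$\totalB-\totalD$ has at least $2I$ sign changes.

\begin{lemma}\label{lem:dense}
Every finitely supported $\mu\in\mathcal X$ with $\mu_0,\mu_1>0$ lies in the
closure of $\mathcal O_I$.
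\end{lemma}

\begin{proof}
Let $\sigma^2>0$ be the variance of $\mu$, and let $W_m$ be the associated walk
from Section~\ref{sec:GW}. Take $f$ from Lemma~\ref{lem:f}. For a constant $K$
to be chosen, put
\[
K_i=Ka_i,\qquad\rho_i=A_iK_i^{-2}e^{K_i^2/2},\qquad
m_i=\lfloor K_i\sigma\sqrt n\rfloor,\qquad
w^{(n)}=\mu+\sum_{i=1}^I\frac{\rho_i}n\delta_{m_i}.
\]
For large $n$, the $m_i$ are distinct and lie outside the support of $\mu$.
Consider the simply generated tree with $n$ nodes and weights $w^{(n)}$, and
let $J_i$ count its nodes of degree $m_i$. For $\jj=(j_1,\dots,j_I)$ with sum
$|\jj|$, the probability that $J=\jj$ is proportional to
\[
\frac{n!}{(n-|\jj|)!\,n^{|\jj|}}\prod_i\frac{\rho_i^{j_i}}{j_i!}\cdot
\sigma\sqrt{2\pi n}\;\P\Bigl(W_{n-|\jj|}=-1-\sum_ij_i(m_i-1)\Bigr).
\]
Only $|\jj|=O(\sqrt n)$ is possible. By the local limit theorem, this
expression is at most a constant times $\prod_i\rho_i^{j_i}/j_i!$, and for
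fixed $\jj$ it tends to
\begin{equation}\label{eq:pi}
\pi_\jj=\exp\Bigl(-\tfrac12\Bigl(\sum_ij_iK_i\Bigr)^2\Bigr)
\prod_i\frac{\rho_i^{j_i}}{j_i!}
\le\prod_i\frac{(A_i/K_i^2)^{j_i}}{j_i!}.
\end{equation}
Equality holds in \eqref{eq:pi} when $|\jj|\le1$.

Given $J=\jj$, the remaining degrees are independent samples from $\mu$
conditioned on an event of probability of order $n^{-1/2}$. They are bounded,
so Hoeffding's inequality shows that their contribution to $\sigma_\dd^2/n$
tends to $\sigma^2$ in probability. Thus Lemma~\ref{lem:G} applies, in
probability, with $a=\sigma\sqrt n$ and $\theta_0=1$, the other nonzero
parameters being $j_i$ copies of each $K_i$. Call its limit $G_\jj$. Given
$J=\jj$, we also have $c_k\le c_1=O(1+|\jj|)$, uniformly in $n$. Dominated
convergence gives
\begin{equation}\label{eq:mix}
\frac{c(x\sqrt n/\sigma)}{\sigma^2}\longrightarrow
\frac{H_K(x)}{\sum_\jj\pi_\jj},\qquad H_K=\sum_\jj\pi_\jj G_\jj .
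\end{equation}
By monotonicity and continuity, the convergence is locally uniform in $x>0$.

Since $G_\jj\le1+\sum_ij_iK_i^2$, \eqref{eq:pi} shows that the terms with
$|\jj|\ge2$ contribute $O(K^{-2})$ to $H_K$, uniformly in $x$. Hence, as
$K\to\infty$,
\[
H_K(y/K)=e^{-y^2/(2K^2)}
\Bigl(1+\sum_iA_ie^{-a_iy}\frac{1+a_iy+K_i^2}{K_i^2}\Bigr)+O(K^{-2})
\longrightarrow f(y)
\]
locally uniformly. Fix $K$ so large that $(-1)^t(R_{H_K}(y_t/K)-1)>0$ for all
$t$. By \eqref{eq:mix} and \eqref{eq:diff}, for large $n$ the difference
$\totalB-\totalD$ has strictly alternating signs at the $2I+1$ levels
$\lfloor y_t\sqrt n/(K\sigma)\rfloor$.

It remains to make the weights critical. Since $g(j)=o(j^2)$ and
$m_i=O(\sqrt n)$, we have $\|w^{(n)}-\mu\|\to0$. For $b>0$, the probability
sequence proportional to $(b^jw_j^{(n)})_j$ defines the same random tree. Its
mean increases with $b$, tends to $0$ as $b\to0$, and exceeds $1$ at $b=1$.
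Choose $b_n<1$ for which the mean is $1$, and call the resulting law $p^{(n)}$.
For fixed $b<1$, the mean converges to that of the same tilt of $\mu$, which is
less than $1$. Therefore $b_n\to1$. As $b_n^j\le1$, it follows that
$\|p^{(n)}-\mu\|\to0$. Finally, $p^{(n)}\in\mathcal O_I$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
For fixed $n$, the law of the tree depends continuously on $p_0,\dots,p_{n-1}$,
on the open set where the size $n$ has positive probability. Hence
$\mathcal O_I$ is open.

The laws $\mu$ in Lemma~\ref{lem:dense} are dense in $\mathcal X$. Indeed, we
may move the mass of a distant tail to $0$, restore the mean by mixing with
$\delta_2$, and then mix in a small amount of the law
$(\frac14,\frac12,\frac14)$ on $\{0,1,2\}$. So each $\mathcal O_I$ is dense. By
Baire's theorem, $\bigcap_I\mathcal O_I$ is nonempty, and any of its elements
has the required property.
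\end{proof}

The laws $p^{(n)}$ in Lemma~\ref{lem:dense} have finite support. Thus the
restriction to large $n$ in Theorem~\ref{th:GW} cannot be removed, even for
bounded offspring variables.

\section{Further questions}\label{sec:q}
Our results determine the optimal moment condition, but they do not classify
the individual offspring laws outside the domains covered by
Theorem~\ref{th:GW}.

\begin{question}
Which critical laws in the Cauchy domain of attraction have a threshold for all
large $n$? What happens for subcritical laws that cannot be tilted to critical
ones?
\end{question}

\begin{question}
Can one characterize the weight sequences for which a threshold exists at every
size?
\end{question}

\end{document}
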